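\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{set}[prop]{Setting}
\newtheorem{ex}[prop]{Example}
\newtheorem*{question}{Question}

\newcommand\ol{\overline}
\newcommand\OO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\DD{\mathbb D}
\newcommand\Gm{\mathbb G_m}
\newcommand\pH{{}^{\mathrm p}\!H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
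\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Cohomological characterization of quasi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a smooth complex variety with the integral cohomology ring of a real torus and with logarithmic irregularity equal to $\dim V$. We prove that the quasi-Albanese morphism of $V$ is an isomorphism. This follows from a theorem on all varieties of maximal Albanese dimension. A morphism between two such $n$-folds is birational if its relative homology vanishes in degrees $n$ and $n+1$, and a homology equivalence is an isomorphism wherever the quasi-Albanese map of the target is quasi-finite. No properness is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a smooth complex variety and $X$ a smooth compactification whose boundary $D$ has simple normal crossings. We use the following invariants of $V$:
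\begin{itemize}
\item[-] the \emph{log-plurigenera} $\ol P_m(V):=h^0(X,m(K_X+D))$;
\item[-] the \emph{log-irregularity} $\ol q(V):=h^0(X,\Omega^1_X(\log D))$;
\item[-] the \emph{irregularity} $q(V):=h^0(X,\Omega^1_X)$.
\end{itemize}
A \emph{quasi-abelian} (or semi-abelian) variety is an extension of an abelian variety by an algebraic torus. There is a universal morphism $a_V\colon V\to A(V)$ to such a group, the \emph{quasi-Albanese morphism}, and $\dim A(V)=\ol q(V)$.

One would like to recognize quasi-abelian varieties from a finite amount of information. By Iitaka \cite{Ii79} for surfaces and Kawamata \cite{Ka81} in general, $a_V$ is birational if $\ol q(V)=\dim V$ and $V$ has log-Kodaira dimension $0$. For projective varieties, Chen and Hacon \cite{CH01} replaced the last condition by $P_1=P_2=1$. For open surfaces, Mendes Lopes, Pardini and Tirabassi \cite{MLPT} replaced it by $\ol P_1=\ol P_3=1$, and they conjectured a similar criterion in every dimension. Baudin and Tirabassi \cite{BT26} have since shown that if $a_V$ is generically finite and $\ol P_2(V)=1$, then $a_V$ is an isomorphism over the complement of a closed subset of codimension at least $2$.

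Plurigenera cannot give more than this, because they do not change when a point is blown up or removed. In the compact case there is also a characterization up to isomorphism, and it is cohomological.

\begin{thm*}[Catanese, see \cite{Ca15} and {\cite[\S1]{DJL}}]
A compact K\"ahler manifold with the integral cohomology ring of a real torus is a complex torus.
\end{thm*}

For open varieties the closest result is due to Liu, Maxim and Wang \cite[Prop.~7.7]{LMW21}: if $V$ is \emph{homotopy equivalent} to a real torus and $a_V$ is \emph{proper}, then $V$ is quasi-abelian. Our first theorem extends Catanese's characterization to all smooth varieties. It assumes nothing about the fundamental group, about covers of $V$, or about the behaviour of $a_V$ at infinity.

\begin{thm}\label{Main}
Let $V$ be a smooth complex variety whose integral cohomology ring is isomorphic to that of a real torus. Then $a_V$ is surjective with irreducible general fibre, and the following are equivalent:
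\begin{itemize}
\item[(a)] $V$ is isomorphic to a quasi-abelian variety;
\item[(b)] $\ol q(V)=\dim V$;
\item[(c)] $\ol P_1(V)\neq 0$.
\end{itemize}
\end{thm}

Since $b_1(V)=q(V)+\ol q(V)$, it follows for instance that a smooth rational $n$-fold with the integral cohomology ring of $(\CC^*)^n$ is isomorphic to $\Gm^n$. For affine varieties one cohomology group is enough, and singularities are allowed. If $u$ is an invertible regular function on $V$, we write $[u]\in H^1(V,\ZZ)$ for the pull back under $u$ of the generator of $H^1(\CC^*,\ZZ)$.

\begin{introcor}\label{cor: affine}
An affine variety $V$ of dimension $n$ is isomorphic to $\Gm^n$ if, and only if, $H^n(V,\ZZ)$ is non zero and is generated by a class of the form $[u_1]\cup\dots\cup[u_n]$.
\end{introcor}

These statements come from a rigidity property of a much larger class of varieties. For a morphism $f\colon V\to W$, let $H_i(f)$ be the relative integral homology of $f$. It sits in the exact sequence
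$$H_i(V,\ZZ)\to H_i(W,\ZZ)\to H_i(f)\to H_{i-1}(V,\ZZ)\to H_{i-1}(W,\ZZ).$$

\begin{thm}\label{thm: rigid}
Let $W$ be a normal variety of dimension $n$ and let $a\colon W\to G$ be a morphism to a quasi-abelian variety which is generically finite onto its image. Let $W^0\subseteq W$ be the open set where $a$ is quasi-finite. Let $f\colon V\to W$ be a morphism from any variety $V$ of dimension $n$.
\begin{itemize}
\item[(a)] If $H_n(f)=H_{n+1}(f)=0$, then $f$ is birational, and it is an isomorphism over the complement in $W^0$ of a closed subset of codimension at least $2$.
\item[(b)] If $H_i(f)=0$ for all $i$, then $f$ is an isomorphism over $W^0$. When $W$ is smooth it suffices to assume this for $i\ge n$.
\end{itemize}
\end{thm}

Part (a), applied to $a_V$, gives the conclusion sought in \cite{MLPT} from the vanishing of two groups, whatever the dimension. The hypothesis is of a different kind, however, and we do not treat the conjecture on plurigenera itself.

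Part (b) says that a homology equivalence from an $n$-fold to $W$ is an isomorphism whenever $W$ is a normal locally closed subvariety of a quasi-abelian variety. This covers all smooth very affine varieties, such as complements of essential hyperplane arrangements and the spaces $M_{0,m}$, and all open subsets of abelian varieties.

The examples in \S\ref{ssec: examples} show that integral cohomology cannot be replaced by rational cohomology, that the ring structure is needed in Theorem \ref{Main}, and that $W^0$ cannot be replaced by $W$. Some assumption on $W$ is also needed for birationality, as the map $z\mapsto z^2$ of $\mathbb A^1$ shows. Smooth varieties of maximal Albanese dimension have $\ol P_1>0$, which suggests the following.

\begin{question}
Is every homology equivalence between smooth varieties of the same dimension with $\ol P_1>0$ birational?
\end{question}

We prove this for affine varieties (Proposition \ref{prop: pg}) and leave the general case open.

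A homology equivalence of compact varieties has degree $1$ because it preserves the fundamental class. An open variety has no fundamental class in ordinary homology. Moreover the decomposition theorem is not available, since $f$ is not proper and we need coefficients in $\FF_p$. The following vanishing theorem takes the place of both tools.

\begin{thm}\label{thm: vanishing}
Let $G$ be a quasi-abelian variety, $k$ a field of any characteristic, and $K$ a constructible complex of $k$-vector spaces on $G$. Assume that $H^j(G,K)=0$ for one integer $j$. Then every subquotient $S$ of the perverse cohomology sheaf $\pH^j(K)$ satisfies
$$H^*(G,S)=H^*_c(G,S)=0.$$
\end{thm}

We apply it to the cone of $k_W\to Rf_*k_V$. A non zero complex on $G$ can have no cohomology (Example \ref{ex: cusp}), so one cannot conclude at once that this cone vanishes. Instead we show that each way in which $f$ can fail to be an isomorphism produces a composition factor which is an intersection complex with \emph{constant} coefficients. Such a complex always has cohomology. The degree of $f$ is detected in characteristic $p$: if $p$ divides $\deg f$, the trace vanishes on constants and so gives a constant quotient of the cone over an open set.

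Theorem \ref{thm: vanishing} builds on generic vanishing for perverse sheaves. For algebraic tori, the assertion on $H^*(G,S)$ follows from the exactness of the Mellin transform proved by Gabber and Loeser (\cite{GL96}, see also \cite{LMW18}). For abelian varieties and $k=\CC$ it follows from the work of Schnell \cite{Sc15}, from which we take the use of perverse coherent sheaves. Related non vanishing results over $\CC$ are in \cite{We16} and \cite{LMW21}. To reach arbitrary fields we use circle valued Morse theory for holomorphic $1$-forms, as in \cite{LMWtop}, together with the link between valuations and Novikov homology found in \cite{PS10} and \cite{Su21}. To pass from abelian to quasi-abelian varieties we twist by unipotent local systems, in the manner of Beilinson \cite{Be87}.

Section \ref{sec: prelim} collects background material. Theorem \ref{thm: vanishing} is proved in \S\ref{sec: vanishing} and Theorem \ref{thm: rigid} in \S\ref{sec: geometry}. In \S\ref{sec: main} we deduce Theorem \ref{Main} and Corollary \ref{cor: affine}, and give complements and examples.

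\medskip
\noindent{\bf Notation.} A variety is an irreducible and reduced quasi-projective scheme over $\CC$. Sheaves and cohomology refer to the classical topology. The letter $k$ denotes a field of coefficients. We set $\dim\emptyset=-1$.

\section{Preliminaries}\label{sec: prelim}

\subsection{The quasi-Albanese map}
For the following facts see \cite{Ii76}, \cite[\S3]{Fu24} and \cite{De71}.

\begin{prop}\label{prop: alb}
Let $V$ be a smooth variety, $(X,D)$ a compactification as in the Introduction, and $G$ a quasi-abelian variety.
\begin{enumerate}
\item The map $a_V^*\colon H^1(A(V),\ZZ)\to H^1(V,\ZZ)$ is an isomorphism. The group $A(V)$ has dimension $\ol q(V)$, and it is an algebraic torus if $q(V)=0$.
\item Global logarithmic forms are closed, and taking classes identifies $H^0(X,\Omega^i_X(\log D))$ with the step $F^iH^i(V,\CC)$ of the Hodge filtration.
\item One has $H^*(G,\ZZ)=\bigwedge^*H^1(G,\ZZ)$ and $\dim F^iH^i(G,\CC)=\binom{\dim G}{i}$.
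\end{enumerate}
\end{prop}

\subsection{Constructible complexes}\label{ssec: constr}
We write $D^b_c(Z,k)$ for the bounded derived category of algebraically constructible complexes on $Z$. The ordinary and perverse cohomology sheaves of $K$ are $\cH^i(K)$ and $\pH^i(K)$, and $K^\vee$ is its Verdier dual. The facts below hold for every field $k$ (see \cite{BBD}, \cite{KS}, \cite{Sch03}).

\begin{itemize}
\item[(P1)] Perverse sheaves have finite length. The restriction of a simple perverse sheaf $S$ to a Zariski open set is zero or simple, and in the second case $S$ is the intermediate extension of its restriction. So composition factors can be determined Zariski locally.
\item[(P2)] Direct image under a finite morphism is t-exact. Direct image $Rf_*$ under an affine morphism is right t-exact (Artin's theorem). If $\pi$ is smooth and surjective with connected fibres of dimension $1$, then $\pi^*[1]$ is t-exact and preserves simple perverse sheaves, and $R\pi_*[-1]$ is left t-exact.
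\item[(P3)] Let $P$ be perverse and $\ell$ a holomorphic function. Let $i$ and $j$ be the inclusions of $\{\ell=0\}$ and of its complement. The complex of vanishing cycles $i^*R\Gamma_{\{\re \ell\ge0\}}P$ is perverse. The complex $i^*Rj_*j^*P$ is the cone of an endomorphism of a perverse sheaf, namely the monodromy minus the identity on the nearby cycles.
\item[(P4)] A perverse sheaf on a compact complex space of dimension $\delta$ has cohomology only in degrees $-\delta,\dots,\delta$.
\item[(P5)] Let $Z$ be a variety of dimension $n$ and $\DD_Z:=k_Z^\vee$. Then $\cH^i(\DD_Z)=0$ for $i<-2n$, and the sections of $\cH^{-2n}(\DD_Z)$ on a classical open set $O$ form the Borel--Moore group $H^{BM}_{2n}(O,k)$. If $O$ is irreducible as an analytic space, this group is spanned by the fundamental class, whose support is all of $O$. In particular $\cH^{-2n}(\DD_Z)=k_Z$ if $Z$ is normal.
\end{itemize}

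For a morphism $f\colon V\to W$ we define $C_f\in D^b_c(W,k)$ by the first of the following two distinguished triangles, which are dual to each other:
\begin{equation}\label{eq: cone}
k_W\to Rf_*k_V\to C_f\xrightarrow{+1},\qquad\qquad C_f^\vee\to Rf_!\DD_V\to \DD_W\xrightarrow{+1}.
\end{equation}
Then $H^i(W,C_f)$ is isomorphic to the relative cohomology group $H^{i+1}(f,k)$.

\subsection{The Mellin transform}\label{ssec: mellin}
Let $A$ be an abelian variety of dimension $g$. Set $\Lambda:=\pi_1(A)$ and $R:=k[\Lambda]$, so that $\Spec R$ is a torus of dimension $2g$ over $k$. A point of $\Spec R$ with values in a $k$-algebra $F$ is a character $\chi\colon\Lambda\to F^*$, and we write $L_\chi$ for the corresponding local system. Let $L_R$ be the local system of the tautological character. For $K\in D^b_c(A,k)$ the \emph{Mellin transform}
$$M(K):=R\Gamma(A,K\otimes_kL_R)$$
is a perfect complex of $R$-modules, and the projection formula gives (see \cite[\S2]{BSS})
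\begin{equation}\label{eq: fibre}
M(K)\otimes^L_{R,\chi}F\simeq R\Gamma(A,K\otimes_kL_\chi).
\end{equation}

Let $R_0$ be the local ring of $\Spec R$ at the trivial character. For a point $x\in\Spec R$ we denote by $c(x)$ its codimension and by $\kappa(x)$ its residue field. For a complex $E$ of modules we set $E(x):=E\otimes^L\kappa(x)$.

\begin{prop}[\cite{Kas04}, \cite{AB10}]\label{prop: tstr}
The bounded derived category of finitely generated $R_0$-modules has a t-structure given by
\begin{align*}
\mathcal D^{\le0}&=\{E \mid H^i(E(x))=0\text{ for all }x\in\Spec R_0\text{ and }i>\lfloor c(x)/2\rfloor\},\\
\mathcal D^{\ge0}&=\{E \mid H^i(E(x))=0\text{ for all }x\in\Spec R_0\text{ and }i<-\lceil c(x)/2\rceil\}.
\end{align*}
\end{prop}

\begin{proof}
Set $m(x):=\lfloor c(x)/2\rfloor$. Both $m$ and $c-m$ are non decreasing under specialization. For such a function the cited papers prove that the conditions ``$H^i(E_x)=0$ for $i>m(x)$'' and ``$H^i_{\{x\}}(E_x)=0$ for $i<m(x)$'' define a t-structure. The highest non zero cohomology of $E_x$ and of $E(x)$ occur in the same degree, by Nakayama's lemma. Since the local ring at $x$ is regular, the lowest non zero local cohomology of $E_x$ occurs $c(x)$ degrees above the lowest non zero cohomology of $E(x)$. This gives the description in the statement.
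\end{proof}

Finally, we need the structure theorem and the fundamental theorem of tropical geometry (see \cite[\S\S3.2--3.3]{MS15}).

\begin{prop}\label{prop: trop}
Let $Y\subseteq\Spec\ol k[\Lambda]$ be an irreducible closed subset of dimension $e$. Let $v$ be the $\QQ$-valued valuation of an algebraic closure $\Omega$ of $\ol k((t))$. Then the homomorphisms $v\circ\chi$, for $\chi\in Y(\Omega)$, are exactly the rational points of a rational polyhedral fan of pure dimension $e$ in $\Hom(\Lambda,\RR)$.
\end{prop}

\section{Constructible complexes on quasi-abelian varieties}\label{sec: vanishing}

This section contains the proof of Theorem \ref{thm: vanishing}. For a quasi-abelian variety $G$, let $\cN(G)$ be the category of perverse sheaves all of whose composition factors $S$ satisfy $H^*(G,S)=H_c^*(G,S)=0$. It is a Serre subcategory, and the theorem says that
\begin{equation}\label{eq: goal}
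H^j(G,K)=0\quad\Longrightarrow\quad \pH^j(K)\in\cN(G).
\end{equation}
We treat abelian varieties first and then add one copy of $\Gm$ at a time.

\subsection{The compact case}
We keep the notation of \S\ref{ssec: mellin}. The main step is the following estimate.

\begin{prop}\label{prop: codim}
Let $P$ be a perverse sheaf on $A$ and let $x\in\Spec R$. Then $H^i(M(P)(x))=0$ for $|i|>c(x)/2$.
\end{prop}

When $k$ has characteristic $0$ this is due to Schnell \cite{Sc15}. Bhatt, Schnell and Scholze \cite{BSS} gave a proof by the Hard Lefschetz theorem, and obtained the weaker range $|i|>c(x)$ over any field. For estimates of the same kind in the $\ell$-adic setting see \cite{RS26}. We need $k=\FF_p$, so we give a proof that works in all characteristics.

Each $\xi\in\Hom(\Lambda,\RR)=H^1(A,\RR)$ is the class of $\re\omega_\xi$ for a unique holomorphic $1$-form $\omega_\xi$. The microsupport $SS(P)$ is a closed conic Lagrangian algebraic subset of $T^*A=A\times H^0(A,\Omega^1_A)$ (see \cite[Thm.~8.5.5]{KS}). We set
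$$\Sigma_\xi:=\{y\in A\mid (y,\omega_\xi)\in SS(P)\}.$$
This is a Zariski closed subset of $A$, and it does not change if $\xi$ is multiplied by a non zero real number. The Liouville form vanishes on every subvariety of $SS(P)$, so $\omega_\xi$ restricts to zero on the smooth locus of $\Sigma_\xi$.

\begin{lm}\label{lem: choice}
Let $x\in\Spec R$ be a non closed point. There are a finite extension $F$ of $\ol k((t))$, with valuation $v\colon F^*\twoheadrightarrow\ZZ$, and an $F$-point $\chi$ of the closure of $x$, such that $\xi:=v\circ\chi$ is non zero and $\dim\Sigma_\xi\le c(x)/2$.
\end{lm}

\begin{proof}
Let $\eta\in\Hom(\Lambda,\RR)$ and let $\Gamma$ be an irreducible component of $\Sigma_\eta$. Since $\omega_\eta$ vanishes on $\Gamma$, it vanishes on the abelian subvariety $B$ generated by $\Gamma-\Gamma$. Hence $\pi_1(B)\subseteq\ker\eta$, and therefore
\begin{equation}\label{eq: rank}
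2\dim\Sigma_\eta\le\operatorname{rank}(\ker\eta).
\end{equation}
Apply Proposition \ref{prop: trop} to a geometric component of the closure of $x$. We get a rational cone $\sigma$ of dimension $2g-c(x)>0$ in the corresponding fan. The annihilator of $\sigma$ in $\Lambda$ has rank $c(x)$, and it equals $\ker\eta$ for a very general $\eta\in\sigma$. For such an $\eta$ we have $\dim\Sigma_\eta\le c(x)/2$ by \eqref{eq: rank}.

The projection $SS(P)\to H^0(A,\Omega^1_A)$ is proper, so the dimension of its fibres is upper semicontinuous. Thus the same bound holds at a non zero rational point of $\sigma$ close to $\eta$. This point is the valuation of a character $\chi$ in the closure of $x$, and $\chi$ is defined over a finite extension $F$ of $\ol k((t))$. It remains to rescale the valuation of $F$.
\end{proof}

\begin{lm}\label{lem: morse}
Let $F$ and $v$ be as above and let $\chi\colon\Lambda\to F^*$ be a character with $\xi:=v\circ\chi\neq0$. Then $H^i(A,P\otimes_kL_\chi)=0$ for $|i|>\dim\Sigma_\xi$.
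\end{lm}

\begin{proof}
Let $\OO$ be the valuation ring of $F$. Its residue field is $\ol k$. Write $\xi=m\xi_1$, with $m>0$ and $\xi_1\colon\Lambda\to\ZZ$ surjective, and choose $\tau\in\OO$ with $v(\tau)=m$. Then $\chi=\tau^{\xi_1}\chi_0$, where $\chi_0$ takes values in $\OO^*$.

Let $\widehat A\to A$ be the infinite cyclic cover defined by $\xi_1$ and let $h\colon\widehat A\to\RR$ be a primitive of $\re\omega_{\xi_1}$. The function $h$ is proper, and a generator of the deck group increases it by $1$. Set $N:=h^{-1}([0,1])$ and $N_s:=h^{-1}(s)$, so that $A$ is obtained from $N$ by gluing $N_1$ to $N_0$. Let $P_0$ be the pull back to $\widehat A$ of the complex of $\OO$-modules $P\otimes_kL_{\chi_0}$. Its reduction $P':=P_0\otimes^L_\OO\ol k$ is a perverse sheaf on $\widehat A$.

\smallskip
\emph{Step 1: reduction to the cohomology of the pair $(N,N_0)$.} The deck transformation identifies $R\Gamma(N_1,P_0)$ with $R\Gamma(N_0,P_0)$. So the restrictions to $N_0$ and $N_1$ give two maps
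$$r_0,r_1\colon R\Gamma(N,P_0)\to R\Gamma(N_0,P_0).$$
By Mayer--Vietoris, $R\Gamma(A,P\otimes_k L_\chi)$ is the homotopy fibre of $r_0-\tau^{\pm1}r_1$ after tensoring with $F$. The sign depends only on conventions. Exchanging the two ends of $N$ if necessary, we may assume that the map is $r_0-\tau r_1$.

Let $Q$ be the homotopy fibre of $r_0-\tau r_1$ over $\OO$. Since $N$ and $N_0$ are compact and subanalytic, $Q$ has finitely generated cohomology. As $\tau$ lies in the maximal ideal, we have
$$Q\otimes_\OO F\simeq R\Gamma(A,P\otimes_kL_\chi),\qquad Q\otimes^L_\OO\ol k\simeq R\Gamma(N,N_0;P').$$
By Nakayama's lemma it is enough to show that $H^i(N,N_0;P')=0$ for $|i|>\dim\Sigma_\xi$.

\smallskip
\emph{Step 2: Morse theory.} Locally $P'$ is obtained from $P$ by extension of scalars. So $\pm dh$ meets $SS(P')$ only over the preimage $\widehat\Sigma$ of $\Sigma_\xi$. The local holomorphic primitives of $\omega_{\xi_1}$ are locally constant on $\widehat\Sigma$, and hence so is $h$. It follows that $h(\widehat\Sigma)\cap[0,1]$ is finite, and that each $\widehat\Sigma\cap N_s$ is a compact complex space of dimension at most $\dim\Sigma_\xi$.

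The complex $Rh_*P'$ is locally constant away from $h(\widehat\Sigma)$ by \cite[Props.~5.4.4 and 5.4.5]{KS}. Filter $[0,1]$ by the intervals $[0,s]$ and use proper base change. We find that $R\Gamma(N,N_0;P')$ is an iterated extension of the complexes $R\Gamma(N_s,\Phi_s)$ for $s\in h(\widehat\Sigma)\cap(0,1]$, where
$$\Phi_s:=\bigl(R\Gamma_{\{h\ge s\}}P'\bigr)|_{N_s}.$$
The complex $\Phi_s$ is supported on $\widehat\Sigma\cap N_s$. Near any point of this set we have $h-s=\re\ell$, with $\ell$ a holomorphic function vanishing on $\widehat\Sigma$. By (P3), $\Phi_s$ is a perverse sheaf on $\widehat\Sigma\cap N_s$, and we conclude by (P4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: codim}]
If $x$ is closed, then $c(x)=2g$ and the claim follows from \eqref{eq: fibre} and (P4). Otherwise, Lemmas \ref{lem: choice} and \ref{lem: morse} and formula \eqref{eq: fibre} give a specialization $y$ of $x$ such that $H^i(M(P)(y))=0$ for $|i|>c(x)/2$. Since $M(P)$ is perfect, the same holds at $x$ by semicontinuity.
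\end{proof}

\begin{cor}\label{cor: compact}
Theorem \ref{thm: vanishing} holds for abelian varieties.
\end{cor}

\begin{proof}
Set $M_0:=M(-)\otimes_RR_0$. By Proposition \ref{prop: codim}, this triangulated functor sends perverse sheaves to the heart of the t-structure of Proposition \ref{prop: tstr}. So it is t-exact.

We may assume $j=0$. Let $E^\bullet$ be a minimal complex of free $R_0$-modules representing $M_0(K)$. By \eqref{eq: fibre} the rank of $E^i$ is $\dim H^i(A,K)$, so $E^0=0$. Therefore $E^\bullet=E^{<0}\oplus E^{>0}$. The definition of the t-structure shows that $E^{<0}\in\mathcal D^{\le-1}$ and $E^{>0}\in\mathcal D^{\ge1}$. So the degree $0$ cohomology object of $M_0(K)$, which is $M_0(\pH^0(K))$, vanishes. By exactness $M_0(S)=0$ for every subquotient $S$ of $\pH^0(K)$, and \eqref{eq: fibre} gives $H^*(A,S)=0$.
\end{proof}

\subsection{The general case}
Assume now that $G$ is not compact. Choose a subgroup $\Gm\subseteq G$ and let
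$$\pi\colon G\to G':=G/\Gm$$
be the quotient map. The group $G'$ is quasi-abelian and $\pi$ is a Zariski locally trivial $\Gm$-bundle. Since $\CC^*$ is a closed connected subgroup of a connected abelian Lie group, it is a direct factor. We fix an isomorphism of real Lie groups $G\simeq G'\times\CC^*$ over $G'$.

If $P$ is perverse on $G$, then by (P2) the complex $R\pi_*P$ has perverse cohomology only in degrees $-1$ and $0$.

\begin{lm}\label{lem: simple}
Let $S$ be a simple perverse sheaf on $G$. One of the following holds:
\begin{itemize}
\item[(a)] $S\simeq\pi^*S'[1]$ with $S'$ a simple perverse sheaf on $G'$, and then $R\pi_*S\simeq S'[1]\oplus S'$ and $R\pi_!S\simeq S'\oplus S'[-1]$;
\item[(b)] $R\pi_*S$ and $R\pi_!S$ are perverse and have the same composition factors.
\end{itemize}
In either case, every composition factor of a perverse cohomology sheaf of $R\pi_*S$ or of $R\pi_!S$ is a composition factor of $\pH^0(R\pi_*S)$.
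\end{lm}

\begin{proof}
The formulae in (a) follow from the K\"unneth formula. Suppose that $S$ is not of the form $\pi^*S'[1]$. If $S'$ were a simple subobject of $\pH^{-1}(R\pi_*S)$, adjunction would give a non zero map $\pi^*S'[1]\to S$ between simple objects, which is impossible. So $R\pi_*S$ is perverse. The same argument for $S^\vee$ shows that $R\pi_!S$ is perverse.

The remaining claim is a case of the topological version of Laumon's theorem \cite{La81}, and we recall the argument. Let $j\colon G\to\ol G$ be the inclusion in the associated $\mathbb P^1$-bundle over $G'$, with boundary sections $i_0$ and $i_\infty$. Set $B:=i_0^*Rj_*S\oplus i_\infty^*Rj_*S$. The triangle $R\pi_!S\to R\pi_*S\to B$ gives an exact sequence
$$0\to\pH^{-1}(B)\to R\pi_!S\to R\pi_*S\to\pH^0(B)\to0.$$
Over a Zariski open set where the bundle is trivial, (P3) shows that the outer terms are the kernel and the cokernel of an endomorphism of a perverse sheaf. So they have the same composition factors, with multiplicities. By (P1) this holds on all of $G'$, and the same follows for the two inner terms.
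\end{proof}

The next lemma shows that no composition factor is lost under $R\pi_*$.

\begin{lm}\label{lem: descent}
Let $\cN$ be a Serre subcategory of the category of perverse sheaves on $G'$. Let $K\in D^b_c(G,k)$ be such that $\pH^j(R\pi_*K)\in\cN$. Then $\pH^0(R\pi_*S)\in\cN$ for every subquotient $S$ of $\pH^j(K)$.
\end{lm}

\begin{proof}
Let $\mathcal A$ be the quotient by $\cN$ of the category of perverse sheaves on $G'$. Call an inverse system $(Q_m)_{m\ge1}$ in $\mathcal A$ \emph{essentially zero} if for every $m$ there is $m'\ge m$ such that $Q_{m'}\to Q_m$ is zero. These systems form a Serre subcategory of the abelian category of all inverse systems. Let $\mathcal B$ be the quotient.

Let $J_m$ be the local system on $\CC^*$ with fibre $k[z]/(z-1)^m$ and monodromy $z$. We use the same symbol for its pull back to $G\simeq G'\times\CC^*$. It is an iterated extension of constant sheaves. The surjections $J_{m+1}\to J_m$ allow us to define a cohomological functor
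$$\Psi^i\colon D^b_c(G,k)\to\mathcal B,\qquad \Psi^i(E):=\bigl(\pH^iR\pi_*(E\otimes J_m)\bigr)_{m\ge1}.$$

We claim that $\Psi^i(P)=0$ if $P$ is perverse and $i\neq0$. Only $i=-1$ needs a proof, and we may assume that $P$ is simple. In case (b) of Lemma \ref{lem: simple}, $R\pi_*(P\otimes J_m)$ is an iterated extension of copies of the perverse sheaf $R\pi_*P$, so it is perverse. In case (a), with $P=\pi^*S'[1]$, the K\"unneth formula gives
$$\pH^{-1}R\pi_*(P\otimes J_m)\simeq S'\otimes_kH^0(\CC^*,J_m).$$
The space $H^0(\CC^*,J_{m+1})$ is spanned by $(z-1)^m$, which maps to zero in $J_m$. So the system is essentially zero, and the claim is proved.

By the claim, $\Psi^0$ is exact on perverse sheaves and $\Psi^j(K)\simeq\Psi^0(\pH^j(K))$. On the other hand $K\otimes J_m$ is an iterated extension of copies of $K$. So the assumption gives $\pH^jR\pi_*(K\otimes J_m)\in\cN$ for all $m$, and $\Psi^j(K)=0$. It follows that $\Psi^0(S)=0$, that is, the system $\bigl(\pH^0R\pi_*(S\otimes J_m)\bigr)_m$ is essentially zero in $\mathcal A$. Its transition maps are epimorphisms, because $R\pi_*$ is right t-exact. Hence its first term $\pH^0(R\pi_*S)$ is zero in $\mathcal A$.
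\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
We prove \eqref{eq: goal} by induction on the dimension of the maximal algebraic torus in $G$. Corollary \ref{cor: compact} starts the induction. In the inductive step we have $H^j(G',R\pi_*K)=H^j(G,K)=0$, so $\pH^j(R\pi_*K)\in\cN(G')$. Let $S$ be a composition factor of $\pH^j(K)$. By Lemma \ref{lem: descent} we have $\pH^0(R\pi_*S)\in\cN(G')$. By Lemma \ref{lem: simple}, all perverse cohomology sheaves of $R\pi_*S$ and $R\pi_!S$ then lie in $\cN(G')$. Therefore
$$H^*(G,S)=H^*(G',R\pi_*S)=0,\qquad H_c^*(G,S)=H^*_c(G',R\pi_!S)=0,$$
as required.
\end{proof}

\section{The geometry of homology equivalences}\label{sec: geometry}

Here we prove Theorem \ref{thm: rigid}. We study $f$ first over the general point of $W$ and then over the general point of the locus where it is not an isomorphism. The following notation is fixed for the whole section.

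\begin{set}\label{setup}
We let $W$ be a normal variety of dimension $n$, and $a\colon W\to G$ a morphism to a quasi-abelian variety which is generically finite onto its image. We denote by $W^0$ the dense open set of points that are isolated in their fibre under $a$.
\end{set}

Theorem \ref{thm: vanishing} gives a way to produce global cohomology from local information.

\begin{lm}\label{lem: detect}
Let $K\in D^b_c(W,k)$. Let $U\subseteq W^0$ be Zariski open and let $Y\subseteq U$ be a smooth closed subvariety of dimension $s$. Assume that $K|_U$ is supported on $Y$ and that its cohomology sheaves are local systems on $Y$.

If the constant local system $k_Y$ is a subquotient of $\cH^i(K)|_Y$, then $H^{i+s}(W,K)\neq0$.
\end{lm}

\begin{proof}
Let $Z$ be the normalization of the closure of $a(W)$ in the function field of $W$. Then $a$ factors as $W\xrightarrow{\mu}Z\xrightarrow{b}G$, with $\mu$ birational and $b$ finite. By Zariski's main theorem $\mu|_{W^0}$ is an open immersion. So $\mu$ has a section over $\mu(W^0)$, whose image $W^0$ is closed and dense in $\mu^{-1}(\mu(W^0))$. Thus $\mu$ is an isomorphism over $\mu(W^0)$. We may therefore regard $U$ as an open subset of $Z$, on which $R\mu_*K$ coincides with $K$.

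The perverse sheaf $P:=\pH^{i+s}(R\mu_*K)$ restricts on $U$ to $\cH^i(K)|_Y[s]$. By (P1), it has as a composition factor the intersection complex $S$ of the closure of $Y$ in $Z$, with constant coefficients. The lowest cohomology sheaf of $S$ is in degree $-s$ and is the direct image of $k_Y$. So $H^{-s}(Z,S)=H^0(Y,k)\neq0$.

Since $b$ is finite, $b_*S$ is a subquotient of $b_*P=\pH^{i+s}(Ra_*K)$, and it has non zero cohomology. Theorem \ref{thm: vanishing} gives $H^{i+s}(W,K)=H^{i+s}(G,Ra_*K)\neq0$.
\end{proof}

\subsection{The general fibre}

\begin{prop}\label{prop: generic}
Let $f\colon V\to W$ be a morphism from a variety of any dimension.
\begin{enumerate}
\item If $H^n(f,\QQ)=0$, then $f$ is dominant.
\item Assume that $f$ is dominant and that its general fibre has $d$ connected components. If $p$ is a prime with $H^{n+1}(f,\FF_p)=0$, then $p$ does not divide $d$.
\end{enumerate}
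\end{prop}

\begin{proof}
Let $U\subseteq W^0$ be a smooth dense open set over which $f$ is a topological fibre bundle, possibly with empty fibre. We apply Lemma \ref{lem: detect} with $Y=U$ and $K=C_f$.

(i) Take $k=\QQ$. If $f$ is not dominant, then $C_f|_U=\QQ_U[1]$. So $H^n(f,\QQ)\simeq H^{n-1}(W,C_f)\neq0$.

(ii) Take $k=\FF_p$. On $U$ the sheaf $f_*k_V$ is a local system with fibre $k^d$, and the monodromy permutes the coordinates. The local system $\cH^0(C_f)|_U$ is its quotient by the diagonal. The sum of the coordinates is a surjection $f_*k_V|_U\to k_U$. If $p$ divides $d$, this surjection vanishes on the diagonal, so $k_U$ is a quotient of $\cH^0(C_f)|_U$. Then $H^{n+1}(f,\FF_p)\simeq H^n(W,C_f)\neq0$.
\end{proof}

\subsection{The special fibres}

\begin{prop}\label{prop: special}
Let $f\colon V\to W$ be a birational morphism, not necessarily proper. Let $B\subset W^0$ be the complement of the largest open subset of $W^0$ over which $f$ is an isomorphism. If $B$ has an irreducible component of codimension $c$, then one of the following holds:
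\begin{itemize}
\item[(a)] $H^{n-c+2e+1}(f,\QQ)\neq0$ for some $e$ with $1\le e\le c-1$, where $e=c-1$ if $W$ is smooth;
\item[(b)] $H^{n+c}(f,\QQ)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $k=\QQ$. Embed $V$ as a dense open subset in a variety $\ol V$ which is proper over $W$, and let $\Delta\subset W$ be the image of $\ol V\setminus V$. It is Zariski closed. The map $f$ is proper over a classical open set $O\subseteq W$ if, and only if, $O\cap\Delta=\emptyset$. In particular $\Delta\cap W^0\subseteq B$.

Let $U\subseteq W^0$ be a Zariski neighbourhood of the generic point of the given component of $B$, and set $Y:=B\cap U$. The complex $C_f|_U$ is supported on $Y$. After shrinking $U$ we may assume that $Y$ is smooth and irreducible of dimension $s=n-c$, that the cohomology sheaves of $C_f$ are local systems on $Y$, and that $\Delta\cap U$ is either empty or equal to $Y$.

\smallskip
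\emph{Case 1: $\Delta\cap U=\emptyset$.} Then $f$ is proper over $U$. Since $W$ is normal, Zariski's main theorem shows that all fibres over $Y$ have positive dimension. Shrinking $U$ again, we may assume that $f^{-1}(Y)_{\rm red}\to Y$ is flat, with fibres of dimension $e\ge1$. From $s+e\le n-1$ we get $e\le c-1$. If $W$ is smooth, the exceptional locus of $f$ over $U$ has pure codimension $1$, so $e=c-1$.

We have $\cH^{2e}(C_f)=R^{2e}f_*\QQ_V$, and the stalk of this sheaf at $y\in Y$ is $H^{2e}(f^{-1}(y),\QQ)$. Integration along the fibres gives a surjection $\cH^{2e}(C_f)|_Y\to\QQ_Y$. By Lemma \ref{lem: detect} we have $H^{2e+s}(W,C_f)\neq0$, which is (a).

\smallskip
\emph{Case 2: $\Delta\cap U=Y$.} By (P5), the second triangle in \eqref{eq: cone} gives an exact sequence
\begin{equation}\label{eq: nonproper}
f_!\cH^{-2n}(\DD_V)\longrightarrow\QQ_W\longrightarrow\cH^{1-2n}(C_f^\vee).
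\end{equation}
We claim that the first sheaf has zero stalk at every $y\in Y$. Let $O\subseteq U$ be a connected classical open neighbourhood of $y$. Since $W$ is normal, $O\setminus Y$ is an irreducible analytic space. It is isomorphic to the complement of a nowhere dense analytic subset of $f^{-1}(O)$, so $f^{-1}(O)$ is irreducible too. By (P5), a non zero section of $\cH^{-2n}(\DD_V)$ on $f^{-1}(O)$ has support $f^{-1}(O)$. This is not proper over $O$, because $y\in\Delta$. The claim follows.

By \eqref{eq: nonproper}, $\QQ_Y$ injects into $\cH^{1-2n}(C_f^\vee)|_Y$. By Verdier duality on the manifold $Y$, the latter local system is dual to $\cH^i(C_f)|_Y$ with $i=2n-1-2s=2c-1$. So $\QQ_Y$ is a quotient of $\cH^{2c-1}(C_f)|_Y$. Lemma \ref{lem: detect} gives $H^{n+c-1}(W,C_f)\neq0$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigid}]
(a) By the universal coefficient theorem we have $H^n(f,\QQ)=0$, and $H^{n+1}(f,k)=0$ for every field $k$. By Proposition \ref{prop: generic}, $f$ is dominant and no prime divides its degree. So $f$ is birational. For $c=1$ only alternative (b) of Proposition \ref{prop: special} can occur, and it is excluded since $H^{n+1}(f,\QQ)=0$. Hence $B$ has codimension at least $2$.

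(b) The map $f$ is birational by part (a). The assumption excludes both alternatives of Proposition \ref{prop: special} for every $c\ge1$; note that for smooth $W$ they involve only the degrees $n+c-1$ and $n+c$. So $B$ is empty.
\end{proof}

We close the section with a consequence of the assertion on compact supports in Theorem \ref{thm: vanishing}. It needs only rational coefficients.

\begin{prop}\label{prop: proper}
In Setting \ref{setup}, assume that $a$ is finite. Let $f\colon V\to W$ be a morphism from a variety of any dimension, inducing an isomorphism in rational cohomology. Then $f$ is surjective. If $\dim V=n$, then $f$ is also proper.
\end{prop}

\begin{proof}
Take $k=\QQ$. Since $H^*(G,a_*C_f)=0$, all perverse cohomology sheaves of $a_*C_f$ lie in $\cN(G)$. So $H^*_c(W,C_f)=0$, and by duality $H^*(W,C_f^\vee)=0$. By \eqref{eq: cone}, the fundamental class $[W]\in H^{-2n}(W,\DD_W)$ lifts to a class $\alpha\in H^{-2n}(W,Rf_!\DD_V)$.

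The germ of $[W]$ at any point $w$ is non zero. So the stalk $(Rf_!\DD_V)_w=R\Gamma_c(f^{-1}(w),\DD_V)$ is non zero, and $f^{-1}(w)\neq\emptyset$. If $\dim V=n$, then by (P5) the class $\alpha$ is a non zero section of $\cH^{-2n}(\DD_V)$ whose support is proper over $W$. This support is $V$.
\end{proof}

\section{Proof of Theorem A}\label{sec: main}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Main}]
The rings $H^*(V,\ZZ)$ and $H^*(A(V),\ZZ)$ are the exterior algebras on their parts of degree $1$. So $a_V^*$ is an isomorphism in every degree by Proposition \ref{prop: alb}. The homology groups are finitely generated, hence $H_i(a_V)=0$ for all $i$.

We apply the results of \S\ref{sec: geometry} with $W=W^0=G=A(V)$. By Proposition \ref{prop: proper}, $a_V$ is surjective, so $\ol q(V)\le\dim V$. By Proposition \ref{prop: generic}(ii), the general fibre is connected. It is smooth, hence irreducible.

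Set $n:=\dim V$. Since $a_V^*$ is an isomorphism of mixed Hodge structures, Proposition \ref{prop: alb} gives
$$\ol P_1(V)=\dim F^nH^n(V,\CC)=\dim F^nH^n(A(V),\CC)=\binom{\ol q(V)}{n}.$$
So (b) and (c) are equivalent. Clearly (a) implies (b). If (b) holds, then $a_V$ is an isomorphism by Theorem \ref{thm: rigid}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: affine}]
The condition is clearly necessary. Conversely, consider $u:=(u_1,\dots,u_n)\colon V\to T:=\Gm^n$. By assumption, $u^*\colon H^n(T,\ZZ)\to H^n(V,\ZZ)$ is non zero and surjective.

An affine variety has no integral cohomology above its dimension. So $u$ cannot factor through a closed subvariety of $T$ of smaller dimension, that is, $u$ is dominant. For the same reason $H^n(V,k)=H^n(V,\ZZ)\otimes k$ for every field $k$, so $H^n(T,k)\to H^n(V,k)$ is surjective. As $H^{n+1}(T,k)=0$, we get $H^{n+1}(u,k)=0$.

By Proposition \ref{prop: generic}(ii), $u$ is birational. By Proposition \ref{prop: special}, it is an isomorphism over $T\setminus B$, with $B$ closed of codimension at least $2$. Therefore
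$$\OO(T)\subseteq\OO(V)\subseteq\OO(T\setminus B)=\OO(T).$$
Since $V$ is affine, $u$ is an isomorphism.
\end{proof}

\subsection{Complements}
Theorem \ref{thm: rigid} gives a characterization whenever the cohomology ring provides a morphism to a model variety. Here is an instance which includes varieties of log-general type. By a \emph{punctured line} we mean $\mathbb P^1$ with a finite set of at least two points removed. The first half of the proof is the usual Castelnuovo--de Franchis argument.

\begin{cor}\label{cor: product}
Let $V$ be a smooth variety of dimension $n$ with $q(V)=0$. If $V$ has the integral cohomology ring of a product of $n$ punctured lines, then $V$ is isomorphic to a product of $n$ punctured lines.
\end{cor}

\begin{proof}
Write $H^*(V,\ZZ)=\bigotimes_{i=1}^n(\ZZ\oplus U_i)$, where $U_i\neq0$ is free, sits in degree $1$, and satisfies $U_i\cup U_i=0$. The annihilator of $U_i$ in $H^1(V,\ZZ)$ is $U_i$. Since $q(V)=0$, the group $A(V)$ is the torus with character lattice $H^1(V,\ZZ)$. Let $T_i$ be its quotient with character lattice $U_i$.

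By Proposition \ref{prop: alb}(ii), the invariant $2$-forms of $T_i$ pull back to zero on $V$. So the closure of the image of $V\to T_i$ is a curve. Its normalization $B_i$ is finite over $T_i$, and it is rational because $q(V)=0$. Thus $B_i$ is a punctured line.

The dominant map $V\to B_i$ embeds $H^1(B_i,\ZZ)$ in $H^1(V,\ZZ)$. The image contains $U_i$, and it annihilates $U_i$ because $H^2(B_i,\ZZ)=0$. So the image is $U_i$. By the K\"unneth formula, $V\to B_1\times\dots\times B_n$ is a homology equivalence. It is an isomorphism by Theorem \ref{thm: rigid}(b).
\end{proof}

Next we answer the Question of the Introduction in the affine case. No irregularity is needed here.

\begin{prop}\label{prop: pg}
Let $f\colon V\to W$ be a morphism of affine varieties of dimension $n$, with $W$ smooth and $\ol P_1(W)>0$. If $f^*\colon H^n(W,\ZZ)\to H^n(V,\ZZ)$ is an isomorphism, then $f$ is birational.
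\end{prop}

\begin{proof}
We have $H^n(W,\ZZ)\neq0$ by Proposition \ref{prop: alb}(ii). So $f$ is dominant, as in the proof of Corollary \ref{cor: affine}. Let $j\colon U\to W$ be the inclusion of a dense open set over which $f$ is finite and \'etale, of degree $d$. Let $H$ be the image of $H^n(W,\ZZ)$ in $H^n(U,\ZZ)$. A non zero logarithmic $n$-form on $W$ has non zero class on $U$, so $H$ is a finitely generated group of positive rank.

We use the perverse t-structure with integer coefficients \cite[\S3.3]{BBD}, for which Artin's theorem still holds \cite[Ch.~6]{Sch03}. The complex $E:=Rf_*\ZZ_V[n]$ lies in perverse degrees $\le0$, and $Rj_*\ZZ_U[n]$ lies in perverse degrees $\ge0$. The trace over $U$ defines a map $E\to Rj_*\ZZ_U[n]$. Let $I$ be the image of the induced map on $\pH^0$. Since $I|_U=\ZZ_U[n]$, the perverse sheaf $I$ contains the intermediate extension $j_{!*}\ZZ_U[n]=\ZZ_W[n]$.

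The homotopy fibre of $E\to I$ lies in perverse degrees $\le0$ and $W$ is affine. So $H^n(V,\ZZ)=H^0(W,E)\to H^0(W,I)$ is surjective. It follows that every element of $H$ is the trace of a class in $H^n(V,\ZZ)=f^*H^n(W,\ZZ)$. This means that $H\subseteq dH$, so $d=1$.
\end{proof}

\subsection{Examples}\label{ssec: examples}

\begin{ex}\label{ex: rational}
For $m\ge2$ let $V:=\mathbb A^2\setminus\Gamma$, where $\Gamma=\{x(x-y^m)=0\}$. The curve $\Gamma$ consists of two affine lines meeting at one point, and $H^i(V,\ZZ)\simeq H^{BM}_{3-i}(\Gamma,\ZZ)$ for $i>0$. So the integral cohomology groups of $V$ are $\ZZ$, $\ZZ^2$ and $\ZZ$, the same as those of $\Gm^2$. The quasi-Albanese map is
$$a_V\colon V\to\Gm^2,\qquad(x,y)\mapsto(x,x-y^m),$$
and it is finite of degree $m$. By the trace, $a_V^*$ is injective with coefficients in $\QQ$, or in $\FF_p$ for $p\nmid m$. It is then an isomorphism, by counting dimensions. But $V$ is not quasi-abelian. Thus in Theorem \ref{Main} it is not enough to know the integral cohomology groups together with the rational cohomology ring, and in Theorem \ref{thm: rigid} no prime can be left out.
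\end{ex}

\begin{ex}\label{ex: cusp}
The surface $V:=\mathbb A^2\setminus\{x^2=y^3\}$ has the integral cohomology ring of a circle. Its quasi-Albanese map $x^2-y^3\colon V\to\Gm$ is a fibre bundle whose fibres are once punctured elliptic curves. The complex $C_{a_V}$ is a local system of rank $2$ placed in degree $1$, and its monodromy has characteristic polynomial $z^2-z+1$. It is non zero and has no cohomology, over every field. The products $V\times\Gm^{n-2}$ satisfy the hypothesis of Theorem \ref{Main} and have $\ol q=n-1$.

Nor can condition (b) of Theorem \ref{Main} be replaced by a topological one. As Serre observed, the non trivial extension of an elliptic curve by $\mathbb G_a$ is biholomorphic to $(\CC^*)^2$, and it has $\ol q=1$.
\end{ex}

\begin{ex}\label{ex: W0}
Let $W$ be obtained by blowing up a point of $\Gm^2$ and removing one point of the exceptional curve. Let $E\simeq\mathbb A^1$ be the rest of that curve, so that $W^0=W\setminus E$. Let $V$ be obtained by blowing up a point of $E$ and removing the strict transform of $E$, and let $f\colon V\to W$ be the induced map. Then $E':=f^*E$ is a reduced divisor isomorphic to $\mathbb A^1$, and $f$ identifies $V\setminus E'$ with $W\setminus E$. By the Thom isomorphism, $H_*(V,V\setminus E';\ZZ)\to H_*(W,W\setminus E;\ZZ)$ is bijective. So $f$ is a homology equivalence by the five lemma, although it contracts $E'$. Hence Theorem \ref{thm: rigid}(b) fails with $W$ in place of $W^0$.
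\end{ex}

\end{document}
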